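# Exact trajectory phase diagram and finite-size scaling of the micromaser

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram of quantum jump trajectories of the micromaser in the limit of large pump rate $N$, at any nonzero temperature, together with its finite-size rounding. The diagram consists of an explicit second-order line, a first-order line at zero counting field, and an infinite family of first-order lines between maser states. The maser threshold is a tricritical point. At finite $N$ the first-order transitions are avoided crossings, and we obtain their gaps, including the prefactors. In particular, the transition on the inactive side lies at a counting field of order $1/N$, which we compute. It passes through the point previously identified as a critical end point and explains the correlation time seen there. At the continuous transitions, the low-lying spectrum converges to that of a quartic oscillator, or of a sextic oscillator at threshold.

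## I. Introduction

A driven open quantum system can change its dynamical behavior abruptly as a parameter is varied, and the micromaser is one of the best studied examples [1,2]. Such changes can be described thermodynamically by weighting each quantum trajectory with $e^{-sK}$, where $K$ counts the atoms that leave the cavity in their ground state [3]. The large-deviation function $\theta_N(s)$ of $K$ then plays the role of minus a free energy.

Garrahan, Armour and Lesanovsky [4] studied $\theta_N$ as a function of $s$ and the pump parameter $\alpha$, using a mean-field ansatz and numerical diagonalization. They reported a sequence of first-order lines at $s<0$, and one line at $s>0$ ending at a critical point. Girotti, van Horssen, Carbone and Guţă [5] later proved that $\theta_N$ is smooth at every finite pump rate $N$. They argued from numerical evidence that true transitions appear as $N\to\infty$. This leaves open what the limiting diagram is, how it is approached, and what the reported critical point represents.

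In this work we answer these questions with proofs. The table summarizes the results. Here $x_{\min}$ is the smallest positive root of $\sin^2(\alpha\sqrt x)=x$, and $S>0$ is an explicit action.

| Boundary | Location | Type as $N\to\infty$ | Order of the gap |
|---|---|---|---|
| thermal–maser, $\alpha<1$ | $s=s_c(\alpha)<0$, Eq. (6) | second order | $N^{-1/3}$ |
| threshold | $\alpha=1$, $s=0$ | tricritical | $N^{-1/2}$ |
| thermal–maser, $\alpha>1$ | $s=\frac{\alpha^2-1}{Nx_{\min}}+O(N^{-2})$ | first order | $N^{3/4}e^{-NS}$ |
| maser–maser, $j=1,2,\dots$ | $\alpha=\alpha_j(s)$, $s<0$ | first order | $N^{1/2}e^{-NS}$ |

Several ingredients have precedents.

- The limiting variational formula is the ansatz of Ref. [4]. Formulas of this kind, and transitions at zero bias, are known for chemical networks [6].
- The generating function of the linearized maser below threshold was obtained by Brange, Deger and Flindt [7].
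- Transitions at a field of order inverse size, and the square-root crossover, occur in kinetically constrained models [8].
- Tunneling between interior wells is a classical subject [9], treated for difference operators in Ref. [10]. Here one well can lie at the vacuum, where the hopping rates vanish.
- Large-population spectra of killed birth–death chains are studied in Ref. [11], and universal threshold statistics of a parametric oscillator in Ref. [12].

The new results are the global classification of the phase boundaries (Theorem 2), the position and sharp gap of the first-order transitions (Theorems 3 and 4), and the critical scaling limits (Theorem 5).

Section II sets up the model. Section III shows that mean-field theory is exact at leading order and solves it. Sections IV and V treat the first-order and continuous transitions at finite $N$. We conclude in Sec. VI.

## II. Model and formalism

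### A. Biased dynamics

We use the model of Ref. [4]. Excited atoms arrive at rate $N=N_{\rm ex}\ge1$, the cavity decay rate is one, and the accumulated Rabi angle is $\alpha/\sqrt N$. The thermal occupation $\nu>0$ is fixed. Put $z=e^{-s}$, $x_n=n/N$ and

$$
\begin{gathered}
q(x)=\sin^2(\alpha\sqrt x),\qquad v=q-x,\\
B=q+\nu x,\qquad B_s=zq+\nu x,\qquad D=(1+\nu)x,\qquad C=\sqrt{B_sD}.
\end{gathered}
$$

In the biased master equation the photon-number populations decouple from the coherences. They obey

$$
\dot p_n=N\big[B_s(x_n)p_{n-1}+D(x_{n+1})p_{n+1}-(B(x_{n+1})+D(x_n))p_n\big],
$$

and $\langle e^{-sK}\rangle=\sum_np_n(t)$. Write $p_n=\sqrt{\pi_n}f_n$ with $\pi_n=\prod_{i=1}^nB_s(x_i)/D(x_i)$. Then $\dot f=-Hf$, where

$$
(Hf)_n=N[B(x_{n+1})+D(x_n)]f_n-J_{n+1}f_{n+1}-J_nf_{n-1},\qquad J_n=NC(x_n). \tag{1}
$$

### B. Spectral formulation

Define

$$
F=B+D-2C=(\sqrt{B_s}-\sqrt D)^2+(1-z)q,\qquad \kappa=\partial_sF=zq\sqrt{D/B_s}.
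$$

Since $\nu>0$, the ratio $C/x$ is analytic on $[0,\infty)$ and bounded above and away from zero. The functions $C'$, $C''$, $\kappa$ and $\partial_s\kappa$ are bounded, and $F$ grows linearly at infinity. Rearranging Eq. (1) gives two expressions for the quadratic form:

$$
\langle f,Hf\rangle=\sum_{n\ge1}J_n(f_n-f_{n-1})^2+\sum_{n\ge0}U_nf_n^2, \tag{2}
$$

$$
\langle f,Hf\rangle=N\sum_{n\ge1}\Big(\sqrt{B_s(x_n)}f_{n-1}-\sqrt{D(x_n)}f_n\Big)^2+N(1-z)\sum_{n\ge0}q(x_{n+1})f_n^2. \tag{3}
$$

Here, uniformly in $n$,

$$
U_n=NF(x_n)+G(x_n)+O(1/N),\qquad G=B'-C'=\tfrac12(v'+F'). \tag{4}
$$

As $J_n=O(n)$ and $U_n\to\infty$, $H$ is self-adjoint with discrete spectrum $E_0<E_1<\cdots$. Its ground state is positive, and $\sum_n\pi_n<\infty$. Hence, for any initial state with bounded photon number,

$$
\theta_N(s)=\lim_{t\to\infty}t^{-1}\ln\langle e^{-sK}\rangle=-E_0 .
$$

The activity is $k_N=-\partial_s\theta_N$. The correlation time is $\tau=(E_1-E_0)^{-1}$; gaps always refer to this population sector.

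Below, $c$, $A$ and $\eta$ are positive constants independent of $N$, which may change from line to line. We use two standard facts.

**Localization.** If smooth functions $\chi_i(x)$ are constant at large $x$ and $\sum_i\chi_i^2=1$, then
$$\langle f,Hf\rangle=\sum_i\langle\chi_if,H\chi_if\rangle+O(1/N)\|f\|^2 .$$
Indeed, the error on a bond is $J_nf_nf_{n-1}\sum_i(\chi_i(x_n)-\chi_i(x_{n-1}))^2$.

**Positivity.** Suppose $\zeta\ge0$, with $\zeta>0$ and $H\zeta\ge a\zeta$ on a set of sites. Then $\langle f,Hf\rangle\ge a\|f\|^2$ for $f$ supported in that set. This follows from $2f_nf_{n-1}\le f_n^2\zeta_{n-1}/\zeta_n+f_{n-1}^2\zeta_n/\zeta_{n-1}$.

## III. Mean-field analysis

### A. Exactness

Let

$$
\psi(\alpha,s)=-\min_{x\ge0}F(x). \tag{5}
$$

**Theorem 1.** *The difference $\theta_N-N\psi$ is bounded uniformly in $N\ge1$ and on compact sets of $(\alpha,s)$.*

*Proof.* Equations (2) and (4) give $E_0\ge-N\psi-A$. If $x=0$ minimizes $F$, the trial vector $f_n=\delta_{n0}$ gives $E_0\le\alpha^2+\nu$. Otherwise $F'(x_*)=0$ at a minimizer $x_*$. A normalized tent function of width of order $\sqrt N$, placed next to $Nx_*$, has kinetic energy $O(1)$ in Eq. (2). On its support $U_n\le-N\psi+A$. ∎

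By convexity in $s$, $k_N/N\to-\partial_s\psi$ wherever this derivative exists. When the minimizer $x_*$ is unique, the limit equals $\kappa(x_*)$.

### B. The phase diagram

Let $u_j$ be the root of $\tan u=u$ in $(j\pi,(j+\frac12)\pi)$. Put $a_j=(1+u_j^2)^{1/2}$, so $a_1\approx4.603$. Define

$$
s_c(\alpha)=-\ln\Big[1+\frac{(1-\alpha^2)^2}{4(1+\nu)\alpha^2}\Big]\quad(\alpha<1),\qquad s_c(\alpha)=0\quad(\alpha\ge1). \tag{6}
$$

For $\alpha>1$, let $x_{\min}$ and $x_{\max}$ be the smallest and largest positive roots of $v$.

**Theorem 2.**

*(a) $\psi=0$ for $s\ge s_c$, and $\psi>0$ for $s<s_c$. For $s>s_c$ (the thermal phase), the only minimizer of $F$ is $x=0$, and $F'(0)>0$.*

*(b) For each $j\ge1$ there is an analytic, strictly increasing function $\alpha_j(s)$ on $s<0$, with*
$$
(j-\tfrac12)\pi<e^{-s/2}\alpha_j(s)<(j+\tfrac12)\pi,\qquad \alpha_j(0^-)=a_j .
$$
*Off these curves, in the region $s<s_c$, $F$ has a single nondegenerate minimizer and $\psi$ is analytic. On each curve $F$ has exactly two minimizers $x_-<x_+$. Both are nondegenerate, and $\kappa(x_+)>\kappa(x_-)$.*

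*(c) As $s\uparrow s_c$,*
$$
\psi\sim\begin{cases}\gamma_1^2(s-s_c)^2/4\gamma_2,&\alpha<1,\\[2pt] 4\sqrt{(1+\nu)/3}\;|s|^{3/2},&\alpha=1,\\[2pt] x_{\max}|s|,&\alpha>1.\end{cases}
$$
*Here, with $z=e^{-s_c}$ and $\gamma=(1+2\nu+\alpha^2)/2$,*
$$
\gamma_1=\frac{(1+\nu)z\alpha^2}{\gamma},\qquad \gamma_2=\frac{\alpha^4}3\Big[\frac{(1+\nu)z}\gamma-1\Big]>0 .
$$

*Proof.* The derivative $F'(0)$ has the sign of $(1-\alpha^2)^2+4(1+\nu)\alpha^2(1-z)$. For $s\ge0$, part (a) follows from the sum-of-squares form of $F$.

For $s<0$ put

$$
u=\alpha\sqrt x,\qquad\beta=\alpha\sqrt z,\qquad w=|\sin u|,\qquad y=\frac u{\beta w},\qquad\epsilon=1-e^s .
$$

We must maximize

$$
M(u)=-F/z=w^2g(y),\qquad g=\epsilon-d^2,\qquad d(y)=\sqrt{1+\nu}\,y-\sqrt{1+\nu y^2}.
$$

At the points $u=j\pi$, $j\ge1$, we have $M<0$. The function $d$ is increasing and concave, with $d(1)=0$. Also $g$ is strictly concave. Indeed, with $t=\sqrt\nu\,y$,

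$$
(d^2)''=2(1+2\nu)-2\sqrt{\nu(1+\nu)}\,\frac{t(3+2t^2)}{(1+t^2)^{3/2}}>0,
$$

because the last fraction is less than 2.

*Step 1: the thermal boundary.* The range of $y$ is $(1/\beta,\infty)$. Thus $\psi>0$ exactly when $\beta\ge1$ or $g(1/\beta)>0$. Since $F'(0)=-z\alpha^2g(1/\beta)$, this is the condition $s<s_c$. If $s\ge s_c$, then $g(y)<g(1/\beta)\le0$ throughout the range, so $F>0$ for $x>0$. This proves (a).

*Step 2: one candidate per Rabi cycle.* Let $u_0=0$ and $I_j=(u_{j-1},j\pi)$. On $I_j$, $y$ increases and $u\cot u<1$. On $(j\pi,u_j)$, $y$ decreases to its minimum $a_j/\beta$.

Write $M=u^2g(y)/(\beta y)^2$. A point of $(j\pi,u_j)$ with $M>0$ is then beaten by the point of $I_{j+1}$ with the same $y$. At $u_j$ we have $M'=2M/u$. So every global maximizer with $M>0$ lies in some $I_j$.

Where $M>0$, write $\sqrt M=\Phi(Y,w)=w\sqrt{g(Y/w)}$ with $Y=u/\beta$. The function $\Phi$ is concave and homogeneous of degree one. At a critical point along the curve $w(Y)=|\sin\beta Y|$, Euler's identity gives

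$$
\Phi=\Phi_w\,w\,(1-u\cot u).
$$

In $I_j$ this implies $\Phi_w>0$. The second derivative along the curve is therefore at most $\Phi_ww''<0$.

The set $\{M>0\}\cap I_j$ is an interval, and all its critical points are nondegenerate maxima. So there is at most one. Where it exists it depends analytically on $(\alpha,s)$, and we denote its value of $-F$ by $\psi_j$. It satisfies

$$
\frac{d(y)\,d'(y)}{g(y)}=\frac{\beta w\cot u}{1-u\cot u}. \tag{7}
$$

*Step 3: only neighboring cycles compete.* Let $b_j=(j-\frac12)\pi$. If $\beta=b_j$, the bound $M\le\epsilon$ is attained only at $u=b_j$.

If $\beta<b_{j+1}$, a point $u>b_{j+1}$ with $M>0$ is beaten by $b_{j+1}$, where $w=1$ and $y$ is closer to 1. In particular, for $\beta<b_1$ the maximizer lies in $I_1$.

If $\beta>b_j$, consider $u<b_j$ with $M>0$. Let $u'\in[b_j,j\pi)$ have the same $w$, and let $\bar u\in(b_j,j\pi)$ have $y=1$. If $u'\le\bar u$, then $y(u)<y(u')\le1$, so $M(u')>M(u)$. If $u'>\bar u$, then $M(\bar u)=\epsilon w(\bar u)^2>M(u)$.

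For $b_j<\beta<b_{j+1}$, all global maximizers thus lie in $[b_j,b_{j+1}]$. By Eq. (7), $y-1$ has the sign of $\cot u$. Both cannot vanish, as that would force $\beta=u\in\{b_j,b_{j+1}\}$. So a maximizer is of one of two types:

$$
u_-\in(b_j,j\pi)\ \text{ with } y_-<1,\qquad\text{or}\qquad u_+\in(u_j,b_{j+1})\ \text{ with } y_+>1 .
$$

At fixed $u$ and $s$, $\partial_\beta M$ has the sign of $y-1$. Hence $\partial_\alpha(\psi_{j+1}-\psi_j)>0$ at every coexistence point. As $\alpha$ increases, the maximizer can only switch from $I_j$ to $I_{j+1}$. It starts in the former and ends in the latter, so there is exactly one coexistence point $\alpha_j(s)$. It is analytic by the implicit function theorem.

*Step 4: the activity jumps.* We claim that $w_+>w_-$ at coexistence. Suppose not. Equality of the two values of $M$ then gives $g(y_+)\ge g(y_-)$, so $|d(y_+)|\le|d(y_-)|$. Concavity gives $d'(y_+)\le d'(y_-)$. The modulus of the left side of Eq. (7) is therefore no larger at $u_+$ than at $u_-$.

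But the modulus of the right side is $\beta|\cos u|/(1-u\cot u)$. This is strictly larger at $u_+$, since $|\cos u_+|\ge|\cos u_-|>0$ and $\cot u_+>0>\cot u_-$. The contradiction proves the claim.

Now $\kappa=zw^2[(1+\nu)y^2/(1+\nu y^2)]^{1/2}$ increases with both $w$ and $y$. So $\kappa(x_+)>\kappa(x_-)$, and

$$
\alpha_j'(s)=\frac{\kappa(x_+)-\kappa(x_-)}{\partial_\alpha(\psi_{j+1}-\psi_j)}>0 .
$$

*Step 5: end points.* Let $s\uparrow0$ along the curve. Since $d(y_\pm)^2<\epsilon$, both $y_\pm$ tend to 1. As $y_+\ge a_j/\beta$, we get $\liminf\beta\ge a_j$.

If $\beta\ge a_j$, some $u\in[u_j,b_{j+1})$ has $y=1$, and there $M\ge\epsilon u_j^2/\beta^2$. On the other hand, $M(u_-)\le\epsilon(j\pi)^2/(\beta y_-)^2$. Since $u_j>j\pi$, this contradicts the maximality of $u_-$ for small $\epsilon$. This proves (b).

*Step 6: onset.* For $\alpha\le1$, $x=0$ is the only minimizer at $s_c$, so a local expansion suffices. To leading order,

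$$
F\simeq\gamma_1(s-s_c)x+\gamma_2x^2\quad(\alpha<1),\qquad F\simeq sx+\frac{x^3}{36(1+\nu)}\quad(\alpha=1).
$$

For $\alpha>1$, $F|_{s=0}$ vanishes exactly at the finitely many roots of $v$. At these roots $\kappa=x$. Minimizing gives (c). ∎

The coefficient $\gamma_2$ vanishes as $\alpha\uparrow1$, exactly where the transition changes from second to first order. The threshold is therefore tricritical.

Each $\alpha_j$ takes every value in $(0,a_j)$. Thus, at any fixed $\alpha$, decreasing $s$ produces infinitely many first-order transitions. The lines end where new semiclassical maser solutions appear [2], and not at the stationary-state transitions $\alpha\approx6.66,\,12.0,\dots$

## IV. First-order transitions at finite pump rate

In this section we fix $(\alpha,s_0)$ and put $s=s_0+\sigma/N$ with $\sigma$ bounded. The quantities $C,F,\kappa,\psi$ are evaluated at $s_0$. We write $H_E=H+N\psi-E$.

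### A. A single well

A *well* is a global minimizer $x_*$ of $F$ such that either $x_*>0$ and $F''(x_*)>0$, or $x_*=0$ and $F'(0)>0$. Define $P\ge0$, $\omega$ and $R_\sigma$ by

$$
\cosh P=\frac{B+D+\psi}{2C},\qquad\omega=2C\sinh P,\qquad R_\sigma=B'-(C'-\sigma\kappa)\cosh P .
$$

Near a well, $\omega\sim\omega_*|x-x_*|$, where

$$
\omega_*^2=2C(x_*)F''(x_*)\quad(x_*>0),\qquad\omega_*^2=(1-\alpha^2)^2+4(1+\nu)\alpha^2(1-e^{-s_0})\quad(x_*=0).
$$

The energy of the well is

$$
e(\sigma)=R_\sigma(x_*)+\tfrac12\omega_*=\tfrac12[v'(x_*)+\omega_*]+\sigma\kappa(x_*). \tag{8}
$$

Let $\mathcal I$ be a compact interval that is a neighborhood of $x_*$ in $[0,\infty)$. We require that it contain no other minimizer, and that it contain $0$ only if $x_*=0$. Then $\Omega=\operatorname{sgn}(x-x_*)\,\omega$ and $\operatorname{sgn}(x-x_*)P$ extend analytically through $x_*$ (from the right if $x_*=0$). Fix $\sigma_*$ and solve

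$$
\Omega\,h'/h+\Omega'/2=e(\sigma_*)-R_{\sigma_*},\qquad h(x_*)=1 . \tag{9}
$$

By Eq. (8), $h$ is smooth and positive on $\mathcal I$. Put

$$
\xi_n=h(x_n)\exp\Big(-N\Big|\int_{x_*}^{x_n}P\,dx\Big|\Big),\qquad m=\lfloor Nx_*\rfloor,\qquad\delta=\frac1N+|\sigma-\sigma_*|+|E-e(\sigma_*)| .
$$

**Lemma.**

*(i) $(H_E\xi)_n=O(\delta)\xi_n$ uniformly for $x_n\in\mathcal I$.*

*(ii) For small $\delta$, $\langle f,H_Ef\rangle\ge\eta\|f\|^2$ whenever $f$ is supported in $\mathcal I$ and $f_m=0$.*

*(iii) Let $x_{m'}\in\mathcal I$. Suppose $H_E\varphi=0$ strictly between $m$ and $m'$, with $\varphi_m=1$ and $\varphi_{m'}=0$. If $\delta\ln N\to0$, then $\varphi_n/\xi_n\to1$, uniformly over intermediate sites with $|n-m'|\ge cN$.*

*Proof.* Insert $\xi$ in Eq. (1), using $J_n=NC(x_n)-\sigma\kappa(x_n)/2+O(1/N)$. Taylor expansion gives

$$
\frac{(H\xi)_n}{\xi_n}=N(B+D-2C\cosh P)+R_\sigma+\frac{\Omega'}2+\Omega\frac{h'}h+O(1/N).
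$$

This includes $n=0$, because $J_0=0$. The first term equals $-N\psi$, so Eq. (9) gives (i).

Consequently $\xi^{-1}H_E\xi=-\mathcal G+V$, where $V=O(\delta)$ is a multiplication operator. Here $\mathcal G$ generates a birth–death chain with rates $J_{n+1}\xi_{n+1}/\xi_n$ and $J_n\xi_{n-1}/\xi_n$. At distance $j=|n-m|\ge1$, let $\rho_{\rm in}$ and $\rho_{\rm out}$ be the rates towards and away from $m$. Then

$$
\begin{aligned}
x_*>0:&\quad \rho_{\rm in}=NCe^{P}+O(1),&&\rho_{\rm out}=NCe^{-P}+O(1),\\
x_*=0:&\quad \rho_{\rm in}=j\,[(C/x)e^{P}+O(1/N)],&&\rho_{\rm out}=(j+1)[(C/x)e^{-P}+O(1/N)].
\end{aligned}
$$

Let $L_j=\sum_{i=1}^j1/i$. For large $N$, in both cases,

$$
\mathcal Gj\le A-cj,\qquad \mathcal GL_j=\frac{\rho_{\rm out}}{j+1}-\frac{\rho_{\rm in}}j\le-c . \tag{10}
$$

For $x_*=0$ this holds because $P\ge c$ on $\mathcal I$. For $x_*>0$ we use $\rho_{\rm in}-\rho_{\rm out}=N\omega+O(1)\ge cj-A$. This also gives $\mathcal GL_j\le-c+A/j-c'N/j^2$, which is at most $-c/2$ for large $N$.

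By Eq. (10), for a sufficiently large constant $A'$ we have $\mathcal G(j+A'L_j)\le-c(j+A'L_j)$. Positivity, applied to $\zeta=(j+A'L_j)\xi$, gives (ii).

For (iii), let $T$ be the hitting time of $\{m,m'\}$. The second inequality in Eq. (10) and Dynkin's formula give $\sup_n\mathbb E_nT\le A\ln N$. The Markov property then gives $\mathbb E_nT^k\le k!\,(A\ln N)^k$. Hence $\mathbb E_ne^{A\delta T}\to1$ uniformly. Since $\xi_m\to1$, the Feynman–Kac formula yields

$$
\varphi_n/\xi_n=\mathbb P_n(\text{the chain hits $m$ before $m'$})+o(1).
$$

Finally, $\rho_{\rm out}/\rho_{\rm in}\le(1+1/j)(1+A/N)e^{-2P}$. At least $cN$ sites between $n$ and $m'$ have $P\ge c$. The gambler's ruin formula therefore bounds the probability of hitting $m'$ first by $AN^2e^{-cN}$. ∎

### B. Finite-size corrections

**Theorem 3.**

*(a) At every point off the phase boundaries of Theorem 2, the gap is bounded away from zero and*
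$$
\theta_N=N\psi-\tfrac12[v'(x_*)+\omega_*]+O(1/N).
$$

*(b) For $\alpha>1$ and fixed $\sigma$,*
$$
\lim_{N\to\infty}\theta_N(\sigma/N)=\max\{-\sigma x_{\max},\,-\sigma x_{\min},\,1-\alpha^2\}. \tag{11}
$$

*Proof.* (a) There is a single well. Away from it, Eqs. (2) and (4) bound $H+N\psi$ below by $cN$. By localization and Lemma (ii), $H+N\psi\ge e(0)+\eta$ on the subspace $f_m=0$, which has codimension one. So at most one eigenvalue lies below $e(0)+\eta$.

Take a cutoff $\chi$ equal to 1 near the well. Lemma (i) gives $\|H_{e(0)}\chi\xi\|=O(1/N)\|\chi\xi\|$, since the cutoff errors are exponentially small. Thus there is an eigenvalue within $O(1/N)$ of $e(0)$.

(b) Take $s_0=0$, so that $\psi=0$ and $\omega=|v|$. The vacuum is a well of energy $\alpha^2-1$. A positive root $x$ of $v$ with $v'(x)<0$ is a well of energy $\sigma x$.

For the lower bound on $E_0$, localize near the roots of $v$. Near the vacuum, Lemma (i) and positivity give $H\ge\alpha^2-1-O(1/N)$. Near a positive root $x$, Eq. (3) gives $H\ge\sigma x$, up to an error that vanishes with the size of the neighborhood and as $N\to\infty$. Elsewhere $H\ge cN$.

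The trial vectors $\chi\xi$ give matching upper bounds at $0$, $x_{\min}$ and $x_{\max}$. The only exception is $\alpha=a_j$, when $x_{\max}$ is a double root of $v$. In that case $F=O((x-x_{\max})^4)$ and $G(x_{\max})=0$. A tent function of width $N^{2/3}$ in Eq. (2) then gives $E_0\le\sigma x_{\max}+o(1)$. ∎

For $\alpha<1$, the thermal-phase case of (a) agrees with the linearized result of Ref. [7]. Part (b) shows that the first-order line at $s=0$ has internal structure. On the scale $1/N$, the collapse to the thermal phase occurs at $\sigma=(\alpha^2-1)/x_{\min}$. A separate kink at $\sigma=0$ is present exactly when $\alpha\ge a_1$.

### C. The avoided crossing

We treat two cases together:

1. $s_0<0$ and $\alpha=\alpha_j(s_0)$, with the two wells $x_\pm$ of Theorem 2.
2. $s_0=0$ and $\alpha>1$, with $x_-=0$ and $x_+=x_{\min}$.

Let $\kappa_\pm=\kappa(x_\pm)$, and let $\omega_\pm$ and $e_\pm(\sigma)$ be the slopes and energies of the two wells. Since $\kappa_+>\kappa_-$, the energies coincide at a unique $\sigma_*$, with common value $e_*$. Define

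$$
S=\int_{x_-}^{x_+}P\,dx,\qquad Q=\int_{x_-}^{x_+}\Big[\frac{e_*-R_{\sigma_*}}\omega-\frac1{2(x-x_-)}-\frac1{2(x_+-x)}\Big]dx .
$$

The last integrand is bounded, by Eq. (8). Put $\Lambda_\pm=[2\pi NC(x_\pm)/\omega_\pm]^{1/2}$ for a positive well, and $\Lambda_-=(\alpha^2+\nu)/(\alpha^2-1)$ for the vacuum. Finally, let

$$
\Delta_N=2N(x_+-x_-)\sqrt{\frac{\omega_-\omega_+}{\Lambda_-\Lambda_+}}\;e^{Q-NS}. \tag{12}
$$

**Theorem 4.** *There is $\sigma_N=\sigma_*+O(1/N)$ such that, uniformly for $|\sigma-\sigma_*|\le(\ln N)^{-2}$,*
$$
E_1-E_0=(1+o(1))\sqrt{(\kappa_+-\kappa_-)^2(\sigma-\sigma_N)^2+\Delta_N^2}. \tag{13}
$$
*For fixed $r$ and $\sigma=\sigma_N+r\Delta_N/(\kappa_+-\kappa_-)$,*
$$
\frac{k_N}N\to\frac{\kappa_++\kappa_-}2-\frac{\kappa_+-\kappa_-}2\,\frac r{\sqrt{1+r^2}} . \tag{14}
$$

*Proof.* We work in the box $|\sigma-\sigma_*|\le(\ln N)^{-2}$, $|E-e_*|\le(2\kappa_++1)(\ln N)^{-2}$. There $\delta\ln N\to0$. Let $m_\pm=\lfloor Nx_\pm\rfloor$.

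*Step 1: reduction to two sites.* Localization and Lemma (ii) give $H_E\ge\eta$ on vectors vanishing at $m_\pm$. In case 2 we also use Eq. (3) near the other roots $x>x_{\min}$ of $v$. There $\sigma_*x>e_*$, because $\sigma_*>0$. Combining this bound with Eqs. (2) and (4), we have on the same subspace

$$
\langle f,H_Ef\rangle\ge\eta\sum_n\big[1+N(F(x_n)+\psi)\big]f_n^2 . \tag{15}
$$

In particular, $H+N\psi$ has at most two eigenvalues below $e_*+\eta/2$.

By Eq. (15) there are unique square-summable solutions $\varphi_\pm$ of $H_E\varphi=0$ off the sites $m_\pm$, with $\varphi_a(m_b)=\delta_{ab}$. The maximum principle makes them positive between the two sites. The number $E$ is an eigenvalue of $H+N\psi$ exactly when $\det\Gamma=0$, where

$$
\Gamma_{ab}=\langle\varphi_a,H_E\varphi_b\rangle=(H_E\varphi_b)(m_a).
$$

*Step 2: diagonal entries.* Let $\zeta_a=\chi_a\xi_a/\xi_a(m_a)$, where $\chi_a$ cuts off to a small neighborhood of the well $a$. A Gaussian sum, or a geometric sum at the vacuum, gives $\|\zeta_a\|^2\sim\Lambda_a$. Lemma (i) gives $\|H_E\zeta_a\|=O(\delta)\|\zeta_a\|$.

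The difference $\varphi_a-\zeta_a$ vanishes at both sites. So Eq. (15) implies

$$
\|\varphi_a-\zeta_a\|=O(\delta)\|\zeta_a\|,\qquad\Gamma_{aa}=\langle\varphi_a,H_E\zeta_a\rangle=O(\delta)\Lambda_a .
$$

Derivatives of $\varphi_a$ with respect to $E$ or $\sigma$ also vanish at both sites. Moreover, $\partial_\sigma H$ is bounded, with off-diagonal entries $\kappa(x_n)/2+O(1/N)$. Therefore

$$
\partial_E\Gamma_{aa}=-\|\varphi_a\|^2=-(1+o(1))\Lambda_a,\qquad\partial_\sigma\Gamma_{aa}=\langle\varphi_a,\partial_\sigma H\,\varphi_a\rangle=(\kappa_a+o(1))\Lambda_a .
$$

It follows that $\Gamma_{aa}=(1+o(1))\Lambda_a(\hat e_a(\sigma)-E)$, where $\hat e_a(\sigma_*)=e_*+O(1/N)$ and $\hat e_a'=\kappa_a+o(1)$. The two functions $\hat e_\pm$ cross at a unique $\sigma_N=\sigma_*+O(1/N)$.

*Step 3: the off-diagonal entry.* We have $\Gamma_{-+}=-W$, where

$$
W=J_n[\varphi_-(n-1)\varphi_+(n)-\varphi_-(n)\varphi_+(n-1)]
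$$

is the Wronskian, which is constant for $m_-<n\le m_+$. Let $n_1,n_2,n_3$ lie one, two and three quarters of the way from $m_-$ to $m_+$. Put

$$
\tilde\varphi_-=\varphi_--\frac{\varphi_-(n_3)}{\varphi_+(n_3)}\varphi_+,\qquad\tilde\varphi_+=\varphi_+-\frac{\varphi_+(n_1)}{\varphi_-(n_1)}\varphi_- .
$$

Their Wronskian is $(1-\varrho)W$, with

$$
\varrho=\frac{\varphi_-(n_3)}{\varphi_-(n_1)}\,\frac{\varphi_+(n_1)}{\varphi_+(n_3)} .
$$

We show that $\varrho\to0$. Let

$$
T_n=\sum_{n\le i<m_+}[1+N(F(x_i)+\psi)]\,\varphi_-(i)^2 .
$$

Applying Eq. (15) to the restriction of $\varphi_-$ to $[n,m_+)$ gives

$$
\eta T_n\le J_n\varphi_-(n-1)\varphi_-(n).
$$

At $n=n_1+1$ this yields $T_{n_1+1}\le AN^2\varphi_-(n_1)^2$. For $n_1<n\le n_3$ we have $F+\psi\ge c$, so the right side is at most $A(T_{n-1}-T_{n+1})$. Hence $T_{n+1}\le\frac A{A+\eta}T_{n-1}$. Iterating, $\varphi_-(n_3)/\varphi_-(n_1)\le ANe^{-cN}$. The mirror argument bounds the other factor of $\varrho$.

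Lemma (iii) applies to $\tilde\varphi_\pm$ at the sites $n_2-1$ and $n_2$. Since $P\ge c$ there, the two terms of the Wronskian do not cancel, and

$$
W=(1+o(1))\,N\,\omega h_-h_+\,e^{-NS}.
$$

Between the wells, Eq. (9) reads $(\ln\omega h_\mp^2)'=\pm2(e_*-R_{\sigma_*})/\omega$. So $\omega h_-h_+$ is constant. Integrating each equation from its own well, where $\omega h_\pm^2\sim\omega_\pm|x-x_\pm|$, gives

$$
\omega h_-h_+=(x_+-x_-)\sqrt{\omega_-\omega_+}\;e^Q .
$$

*Step 4: the eigenvalues.* The equation $\det\Gamma=0$ now becomes

$$
(E-\hat e_-)(E-\hat e_+)=(1+o(1))\Delta_N^2/4 .
$$

The determinant is negative at $E=\hat e_\pm$ and positive at both ends of the box. So there is one root below both $\hat e_\pm$ and one above. By Step 1 these are the two lowest eigenvalues, and Eq. (13) follows.

The lower root also gives

$$
\frac{E_0+N\psi-\hat e_\pm(\sigma_N)}{\Delta_N}\to\frac{\kappa_++\kappa_-}{\kappa_+-\kappa_-}\,\frac r2-\frac{\sqrt{1+r^2}}2 .
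$$

The left side is concave in $r$, so its derivative converges too. Since $k_N=N\partial_\sigma E_0$, this proves Eq. (14). ∎

### D. The reported critical point

In case 2, the transition lies at

$$
s_N=\frac{\alpha^2-1}{Nx_{\min}}+O(N^{-2}), \tag{16}
$$

and the action is

$$
S=\frac12\int_0^{x_{\min}}\ln\frac{\nu+q(x)/x}{1+\nu}\,dx .
$$

For $\Delta_N\ll N|s-s_N|\ll(\ln N)^{-2}$, Eq. (13) gives

$$
\tau\sim\frac1{Nx_{\min}|s-s_N|}.
$$

This growth stops at the finite value $1/\Delta_N$, of order $N^{-3/4}e^{NS}$. The law $\tau\propto|s-s_N|^{-1}$ thus holds near the transition for every $\alpha>1$, and does not single out a critical point.

Reference [4] located a critical point at $\alpha\approx1.342$, $s\approx0.0087$ for $N=100$, and found this same law there. At that $\alpha$ one has $x_{\min}\approx0.923$. The leading term of Eq. (16) is then $0.801/92.3\approx0.0087$. Our theorem is asymptotic, but this agreement indicates that the reported point is an ordinary point of the first-order line.

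## V. Scaling at the continuous transitions

Let $\varepsilon_0[\gamma,V]<\varepsilon_1[\gamma,V]<\cdots$ be the eigenvalues of the form

$$
\int_0^\infty\big(\gamma\,y\,\varphi'(y)^2+V(y)\varphi(y)^2\big)\,dy .
$$

With $y=|\mathbf r|^2$, this is the radial sector of $-\frac\gamma4\nabla^2+V(|\mathbf r|^2)$ in the plane.

**Theorem 5.** *For each fixed $i\ge0$ the following limits hold.*

*(a) If $\alpha<1$ and $s=s_c+\lambda N^{-2/3}$, then*
$$
N^{1/3}\Big(E_i+\frac{1-\alpha^2}2\Big)\to\varepsilon_i\big[\gamma,\ \gamma_1\lambda y+\gamma_2y^2\big].
$$

*(b) If $\alpha^2=1+\mu N^{-1/2}$ and $s=\sigma/N$, then*
$$
N^{1/2}E_i\to\varepsilon_i\Big[1+\nu,\ \frac{y(\mu-y/3)^2}{4(1+\nu)}+\frac\mu2+\Big(\sigma-\frac13\Big)y\Big].
$$

*Proof.* Put $\ell=N^{1/3}$ and $U_*=(\alpha^2-1)/2$ in (a). Put $\ell=N^{1/2}$, $U_*=0$ and $\gamma=1+\nu$ in (b). Let $y=n/\ell$ and $V_N(y)=\ell(U_n-U_*)$. We have $J_n\ge cn$ for all $n$, and $J_n/n\to\gamma$ uniformly for bounded $y$.

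We first check that $V_N$ converges locally uniformly to the stated potential. In (a) this follows from Eq. (4) and Step 6 of Theorem 2. In (b) we use $F|_{s=0}=v^2/(\sqrt B+\sqrt D)^2$ and $v=(\alpha^2-1)x-\alpha^4x^2/3+O(x^3)$. The three contributions to $V_N$ are

$$
\ell NF|_{s=0}\to\frac{y(\mu-y/3)^2}{4(1+\nu)},\qquad\ell N(F-F|_{s=0})\to\sigma y,\qquad\ell G\to\frac\mu2-\frac y3 .
$$

Next, $V_N(y)\ge y-A$ for all $y$ and large $N$. To see this, note that $\kappa\le Ax$ and $|G(x)-G(0)|\le Ax$. So the terms other than $\ell NF|_{s=s_c}$ contribute at least $-A(1+y)$. In (a), $F|_{s=s_c}\ge cx\min(x,1)$, which contributes at least $cy\min(y,\ell^2)$. In (b),

$$
F|_{s=0}\ge cx(1-q/x)^2,\qquad1-q/x\ge c\min(x,1)-|\mu|/\ell,
$$

which contributes at least $cy\,(c\min(y,\ell)-|\mu|)_+^2$. Either term gives the claimed bound.

Associate with a vector $f$ the piecewise linear function with $\varphi(n/\ell)=\sqrt\ell f_n$. Sampling smooth, compactly supported functions in Eq. (2) and using the min–max principle gives $\limsup\ell(E_i-U_*)\le\varepsilon_i$.

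Conversely, the interpolants of the first $i+1$ normalized eigenvectors have bounded $\int(y\varphi'^2+(1+y)\varphi^2)\,dy$. They are therefore bounded in $H^1$ on compact subsets of $(0,\infty)$, and no mass escapes to infinity. Cauchy–Schwarz gives $\varphi(y)^2\le A(1+|\ln y|)$ on $(0,1]$, so no mass concentrates at zero.

A subsequence thus converges in $L^2$ to an orthonormal family. Weak lower semicontinuity and Fatou's lemma bound the limiting form on its span by $\liminf\ell(E_i-U_*)$. The min–max principle gives the reverse inequality. ∎

In the field amplitude $|\mathbf r|$, the two limits are quartic and sextic oscillators. The correlation time grows as $N^{1/3}$ on the second-order line and as $N^{1/2}$ at the tricritical point.

At $\sigma=0$ the sextic ground state is $\exp[(\mu y-y^2/6)/2(1+\nu)]$, with energy zero. Its square is the familiar photon distribution of a laser at threshold [13]. Theorem 5(b) extends that description to the counting statistics.

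## VI. Conclusions and Discussion

We have shown that the trajectory transitions of the micromaser are true singularities in the limit of large pump rate, as argued in Ref. [5], and we have classified all of them. The mean-field free energy of Ref. [4] is exact at leading order. Its phase diagram contains a whole line of continuous transitions, which meets the first-order line at a tricritical point. None of the maser–maser lines ends at a critical point with $s<0$.

The finite-size results also explain why the numerical curves of Ref. [4] look singular although $\theta_N$ is smooth. The activity changes over an interval in $s$ of order $\Delta_N/N$, which is exponentially small. Outside this interval an avoided crossing looks like a true one.

Our results assume $\nu>0$. At zero temperature, trapping states can disconnect the photon-number chain. The pump parameter is fixed or confined to the threshold window, and Theorem 4 is not claimed to be uniform as $\alpha\downarrow1$. We have also not resolved the rounding of the kink at $\sigma=0$ in Eq. (11) for $\alpha\ge a_1$. There several maser states compete through the unbiased metastable dynamics studied in Ref. [2].

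The arguments of Secs. IV and V use little about the Rabi form of the gain. We expect them to apply to other single-mode lasers and masers whose populations form a birth–death chain.
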